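# Tight approximate Carathéodory bounds from Hölder's inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mirrokni, Paes Leme, Vladu and Wong proved that $\Theta(p/\varepsilon^2)$ is the right sparsity in the approximate Carathéodory theorem in $\ell_p$ for $p\ge2$, and that a fast deterministic algorithm attains it. We give short, self-contained proofs of both halves. The upper bound, with the original constant and running time, follows from one chain of inequalities about two independent copies of a random vertex. It uses no optimization theory and no smoothness theorem for the norm. The lower bound follows by testing an explicit simplex against a Riesz product. It uses no random matrix, tail estimate or union bound.

## 1. The theorem and its earlier proofs

Throughout, $2\le p<\infty$ is real. The main result of Mirrokni, Paes Leme, Vladu and Wong [14] has two halves, Theorems 3.5 and 4.1 of their arXiv version.

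**Theorem A (upper bound).** *Let $v_1,\dots,v_n\in\mathbb R^d$ satisfy $\|v_i\|_p\le 1$, and let $u\in\operatorname{conv}\{v_1,\dots,v_n\}$. Given only these vectors and an integer $k\ge1$, a deterministic algorithm finds in time $O(ndk)$ points $x_1,\dots,x_k\in\{v_1,\dots,v_n\}$, with repetition allowed, such that*
$$\Big\|\frac{x_1+\dots+x_k}{k}-u\Big\|_p\le 2\sqrt{\frac{p-1}{k}} .$$
*In particular, $k=\lceil 4(p-1)/\varepsilon^2\rceil$ gives error at most $\varepsilon$ in time $O(nd\,p/\varepsilon^2)$.*

As in [14], arithmetic operations and real powers have unit cost. The case of a ball of radius $D$ follows by scaling.

**Theorem B (lower bound).** *Let $K=1/40$. For $0<\varepsilon\le 1/2$ and $n\ge n_0(p,\varepsilon)$, there are an $n\times n$ matrix with columns of unit $\ell_p$ norm and a point $u$ in the convex hull of its columns with the following property. Every convex combination of at most $Kp/\varepsilon^2$ columns is at $\ell_p$ distance at least $2\varepsilon$ from $u$.*

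*For any fixed $\varepsilon_0<1$, the same holds for $0<\varepsilon\le\varepsilon_0$ with a constant $K=K(\varepsilon_0)>0$.*

The statement in [14] leaves $\varepsilon$ unquantified and writes $n_0(p)$. Its proof fixes $\varepsilon$ before $n$. This is necessary, since otherwise all $n$ columns could be used. An upper limit on $\varepsilon$ is also necessary, because the unit ball has diameter $2$.

### Earlier proofs

The existence of approximations by $O(p/\varepsilon^2)$ points follows from Maurey's sampling argument [16]; see also Barman [3]. That argument needs the coefficients of $u$ and does not give the algorithm of Theorem A.

The deterministic proofs known to me all rest on smoothness of the $\ell_p$ norm or on the dual strong convexity.

* The proof in [14] uses the minimax theorem, Fenchel duality, the mirror descent bound, and strong convexity of $\|\cdot\|_q^2$, where $1/p+1/q=1$.
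* Combettes and Pokutta [6] simplified it by combining smoothness of $\|\cdot\|_p^2$ with the Frank–Wolfe convergence theorem. They obtain $O(p/\varepsilon^2)$ points with unequal weights.
* Donahue, Gurvits, Darken and Sontag [7] and Ivanov [10] analyze greedy algorithms through the modulus of smoothness. Ivanov obtains equal weights with a larger constant. His survey [11] records the bound $21\sqrt{(p-1)/k}$ for $u=0$.
* The shortest route I know is to apply the potential argument for the $p$-norm perceptron ([8]; see also [4, §2.1]) to the vectors $v_i-u$. One bounds the second derivative of $\|\cdot\|_p^2$, treats the origin separately, and applies Taylor's theorem. This gives Theorem A as stated.

The proof of Theorem B in [14], inspired by Klein and Young [13], uses a random sign matrix and six lemmas. These involve Khintchine's inequality, Chernoff bounds, binomial anti-concentration, a conditioning argument and a union bound over all supports. Reis and Rothvoss [17] prove a related lower bound for vector balancing, also using anti-concentration. One could instead deduce Theorem B from sharp moment estimates for Rademacher sums [9, 15], but those estimates contain the difficulty.

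### What is new

The contribution is the pair of proofs in Sections 2 and 3. They use nothing beyond Hölder's inequality, the triangle inequality and the mean value theorem.

1. **Theorem A.** Symmetry between two independent copies replaces the smoothness estimate. The only derivative computed is the first derivative of the scalar function $|t|^{p-2}t$, and the origin needs no special treatment. This removes the machinery of [14] and the quoted theorems of [6, 10]. Compared with the perceptron argument, which is already short, the gain is modest and lies in the ingredients rather than the length.
2. **Theorem B.** One application of Hölder's inequality replaces the whole probabilistic construction. The example and the constant are explicit.

The tools are classical. The greedy rule goes back to Jones [12] and to [7]. The symmetrization is the exchangeable-pair identity that Chatterjee [5] used for moment inequalities. The statement of Lemma 1 also follows from the known smoothness inequality [2]. Riesz products are the standard test functions for lacunary series [18]. To my knowledge, Theorems A and B have not been proved this way before.

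Section 4 is not needed for either theorem. It recovers two further features of the proofs in [14]: access through a linear optimization oracle, and examples of moderate dimension. It also reduces the number of points in Theorem A by a factor of four.

## 2. Proof of Theorem A

**Algorithm.** Put $s_0=0$. For $t=1,\dots,k$, let $x_t$ be a point $v_i$ minimizing $\|s_{t-1}+v_i-u\|_p$, and put $s_t=s_{t-1}+x_t-u$.

Each step takes time $O(nd)$. The lemma below gives $\|s_k\|_p^2\le4(p-1)k$ by induction. Since $s_k/k=(x_1+\dots+x_k)/k-u$, this proves Theorem A.

**Lemma 1.** *For every $s\in\mathbb R^d$, some $i$ satisfies $\|s+v_i-u\|_p^2\le\|s\|_p^2+4(p-1)$.*

*Proof.* For random vectors in $\mathbb R^d$ taking finitely many values, write
$$\langle F,G\rangle=\mathbb E\sum_jF_jG_j,\qquad \|F\|=\Big(\mathbb E\sum_j|F_j|^p\Big)^{1/p}.$$
This is a weighted $\ell_p$ norm, and it agrees with $\|\cdot\|_p$ on constant vectors. Let $\varphi(t)=|t|^{p-2}t$ act coordinatewise. Then $\varphi'(t)=(p-1)|t|^{p-2}$, with $0^0=1$.

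Write $u=\sum_i\lambda_iv_i$ as a convex combination. Let $Y$ and $Y'$ be independent, each equal to $s+v_i-u$ with probability $\lambda_i$. Then $\mathbb EY'=s$ and $\|Y-Y'\|\le2$. Put $b=\|Y\|=\|Y'\|$. Some value of $Y$ has $\ell_p$ norm at most $b$, so it suffices to bound $b$, which we may assume is positive. We have

$$
\begin{aligned}
b^p-b^{p-1}\|s\|
&\le\langle\varphi(Y),\,Y-s\rangle &&\text{(Hölder)}\\
&=\langle\varphi(Y),\,Y-Y'\rangle &&\text{(independence)}\\
&=\tfrac12\langle\varphi(Y)-\varphi(Y'),\,Y-Y'\rangle &&\text{(symmetry)}\\
&=\tfrac{p-1}{2}\,\langle|Z|^{p-2},\,(Y-Y')^2\rangle &&\text{(mean value theorem)}\\
&\le\tfrac{p-1}{2}\,\|Z\|^{p-2}\,\|Y-Y'\|^2 &&\text{(Hölder)}.
\end{aligned}
$$

The mean value theorem is applied to the real function
$$\theta\mapsto\langle\varphi(\theta Y+(1-\theta)Y'),\,Y-Y'\rangle$$
on $[0,1]$. Thus $Z=\theta Y+(1-\theta)Y'$ for a single number $\theta\in[0,1]$, and $\|Z\|\le b$. The last line of the chain is therefore at most $2(p-1)b^{p-2}$. Dividing by $b^{p-2}$ and using $(b-\|s\|)^2\ge0$ gives
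$$b^2-\|s\|^2\le 2b\,(b-\|s\|)\le4(p-1).\qquad\blacksquare$$

The coefficients $\lambda_i$ and the randomness occur only in the analysis.

## 3. Proof of Theorem B

Give the cube $\{-1,1\}^m$ the uniform probability measure, and let $r_1,\dots,r_m$ be its coordinate functions. Multiplication by $2^{-m/p}$ identifies $L_p$ of the cube isometrically with $\ell_p^{2^m}$. Each $r_i$ has norm $1$. Our target is the centroid
$$u=\frac{r_1+\dots+r_m}{m}.$$

**Lemma 2.** *Let $1\le k\le m$ and $0<\delta\le1$. If $w$ is a convex combination of at most $k$ of the $r_i$, then*
$$\|w-u\|_{L_p}\ge2\delta\Big(1-\frac km\Big)e^{-m\delta^2/p}.$$

*Proof.* Choose a set $S$ of exactly $k$ indices containing those used by $w$, and put
$$g=\prod_{i\in S}(1+\delta r_i)\prod_{i\notin S}(1-\delta r_i)\ \ge 0 .$$
The coordinates are independent, so
$$\mathbb Eg=1,\qquad \mathbb Eg^2=(1+\delta^2)^m,\qquad \mathbb E[gr_i]=\begin{cases}\delta,&i\in S,\\-\delta,&i\notin S.\end{cases}$$
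Hence $\mathbb E[gw]=\delta$ and $\mathbb E[gu]=\delta(2k/m-1)$. Apply Hölder's inequality to the three factors $|w-u|$, $g^{2/p}$ and $g^{1-2/p}$:
$$2\delta\Big(1-\frac km\Big)=\mathbb E[(w-u)g]\le\|w-u\|_{L_p}\,(\mathbb Eg^2)^{1/p}\,(\mathbb Eg)^{1-2/p}\le\|w-u\|_{L_p}\,e^{m\delta^2/p}.\qquad\blacksquare$$

To prove Theorem B, let $k=\lfloor Kp/\varepsilon^2\rfloor$. If $k=0$, the assertion is vacuous. Otherwise, for $K=1/40$ and $\varepsilon\le1/2$, take $m=4k$ and $\delta=2\varepsilon$. Lemma 2 gives
$$\|w-u\|_{L_p}\ge3\varepsilon\,e^{-16k\varepsilon^2/p}\ge3e^{-2/5}\,\varepsilon>2\varepsilon .$$
For any $n\ge2^m$, we obtain an $n\times n$ matrix from the columns $2^{-m/p}r_i$ by appending zero rows and repeating columns. Neither operation affects the conclusion.

For the range $\varepsilon\le\varepsilon_0<1$, take
$$a=\Big\lceil\frac{2}{1-\varepsilon_0}\Big\rceil,\qquad K=\frac{\varepsilon_0^2}{a^2},\qquad m=ak,\qquad \delta=\frac{\varepsilon}{\varepsilon_0}.$$
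Then $m\delta^2/p\le1/a$, so the distance is at least $2\delta(1-1/a)^2\ge2\delta\varepsilon_0=2\varepsilon$. This completes the proof of Theorem B. $\blacksquare$

## 4. Two complements

### 4.1 A linear optimization oracle and a better constant

The algorithm of [14] accesses the vertices only through one linear optimization per step. The perceptron argument has the same feature. We give that argument with one change: the gradient is evaluated at $s_{t-1}-u$ instead of $s_{t-1}$. The increment then has norm at most $1$ instead of $2$, which saves a factor of four.

**Proposition 3.** *In the algorithm of Section 2, choose $x_t$ instead to minimize the linear function $v\mapsto\langle\varphi(s_{t-1}-u),v\rangle$ over $v_1,\dots,v_n$. Then $\|s_k\|_p^2\le(p-1)k$. Thus $\lceil(p-1)/\varepsilon^2\rceil$ points suffice.*

*Proof.* We show that each step adds at most $p-1$ to the squared norm. Put $z=s_{t-1}-u$ and $v=x_t$, so that $s_t=z+v$. If $z=0$, then $\|s_t\|_p^2\le1\le p-1$. Otherwise let
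$$\ell(x)=2\|z\|_p^{2-p}\langle\varphi(z),x\rangle,$$
the derivative of $\|\cdot\|_p^2$ at $z$. Since $u$ lies in the convex hull, $\ell(v)\le\ell(u)$.

The function $h(\tau)=\|z+\tau v\|_p^2$ satisfies $h''\le2(p-1)$. Indeed, if $h$ vanishes somewhere, it is a quadratic with $h''=2\|v\|_p^2$. If not, the chain rule and Hölder's inequality give
$$\tfrac p2\,h^{p/2-1}h''\le(h^{p/2})''=p(p-1)\sum_j|z_j+\tau v_j|^{p-2}v_j^2\le p(p-1)\,h^{p/2-1},$$
where $v_j$ here denotes the $j$th coordinate of $v$. By Taylor's theorem, the choice of $v$, and convexity of $\|\cdot\|_p^2$,
$$\|z+v\|_p^2\le\|z\|_p^2+\ell(v)+p-1\le\|z\|_p^2+\ell(u)+p-1\le\|z+u\|_p^2+p-1 .$$
Finally, $z+u=s_{t-1}$. $\blacksquare$

For $k\ge p/8$, we may take $m=4k$ and $\delta^2=p/(8k)$ in Lemma 2. Together with Proposition 3, this places the worst-case dimension-free error for $k$ points between $0.32\sqrt{p/k}$ and $\sqrt{(p-1)/k}$.

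### 4.2 Examples of smaller dimension

The lower bound in [14] states no estimate for $n_0$, but its union bound works in dimension $e^{O(p)}\varepsilon^{-4}\log(1/\varepsilon)$. The cube in Section 3 is larger. The following explicit variant has comparable dimension. It uses the standard device of splitting a Rademacher sum into about $p$ blocks (compare [15]).

We quote one fact, used only here [1]. For every $M$, there are $M$ four-wise independent unbiased signs on an explicit uniform probability space of size $O(M^2)$.

**Proposition 4.** *For $0<\varepsilon\le1/7$, Theorem B holds with $K=1/288$ and $n_0=O(2^p\varepsilon^{-4})$.*

*Proof.* Put $L=\lfloor p\rfloor\ge2p/3$ and $M=\lfloor1/(48\varepsilon^2)\rfloor\ge1/(96\varepsilon^2)$. Then $LM/2\ge p/(288\varepsilon^2)$. Let $\xi_1,\dots,\xi_M$ be signs as above, on a space $\Omega$. On $\{-1,1\}^L\times\Omega$, consider the $LM$ unit vectors $r_j\xi_i$, and let $u$ be their average.

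Let $w$ be a convex combination of at most $LM/2$ of them, and write
$$w-u=\sum_{j=1}^Lr_jf_j,\qquad f_j=\sum_{i=1}^Ma_{ji}\xi_i .$$
The $a_{ji}$ sum to zero, and at least half of them equal $-1/(LM)$. Hence $\sum_{j,i}|a_{ji}|\ge1$.

Expanding the fourth power gives $\mathbb Ef_j^4\le3(\mathbb Ef_j^2)^2$. Hölder's inequality gives $(\mathbb Ef_j^2)^3\le(\mathbb E|f_j|)^2\,\mathbb Ef_j^4$. Therefore
$$\mathbb E|f_j|\ge\Big(\frac13\sum_ia_{ji}^2\Big)^{1/2}\ge\frac1{\sqrt{3M}}\sum_i|a_{ji}| .$$
At each point of $\Omega$, at least one of the $2^L$ sign patterns makes $\sum_jr_jf_j=\sum_j|f_j|$. It follows that
$$\|w-u\|_{L_p}\ge2^{-L/p}\Big\|\sum_j|f_j|\Big\|_{L_p}\ge\frac12\sum_j\mathbb E|f_j|\ge\frac1{2\sqrt{3M}}\ge2\varepsilon .$$
The space has $O(2^LM^2)$ points. Pad the matrix as in Section 3. $\blacksquare$
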